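\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\enc}{\mathscr{E}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\spn}{span}

\title{Four Paths in Four Dimensions: \\ A Short Proof of Encoder Rigidity for \\ Over-the-Air Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Razavikia recently proved a rigidity theorem for computing functions of two moments, such as the empirical variance, in one complex channel use: with at least four transmitters, continuous encoders that allow exact recovery are affine in the local statistics and share an invertible linear part. We give a short proof of the full theorem. Each transmitter is represented by a path in $\R^4$ that records its statistics together with its symbol. The sum of some of these paths contains a ball in the subspace they span. Exact recovery forces this subspace to be the graph of an invertible matrix and to contain all the other paths. The proof needs only linear algebra, Brouwer's fixed-point theorem, and Baire's theorem. It also removes the differentiability assumptions and extends to $n$ moments with at least $2n$ transmitters. A linear scheme for the variance shows that the theorem fails for three transmitters, which answers a question left open in the original paper.
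\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{multiple}-access channel adds the signals sent over it, and over-the-air computation uses this addition to evaluate a function of distributed data~\cite{nazer,goldenbaum}. Suppose that transmitter $k$ holds $s_k\in[-1,1]$ and sends a complex number $\enc_k(s_k)$. Without noise, the receiver must find $f(s_1,\ldots,s_K)$ from
$$
\sum\nolimits_{k=1}^K\enc_k(s_k).
$$
For the empirical variance, one solution is $\enc_k(s)=s+is^2$, which delivers the first two moments. Razavikia~\cite[Theorem~1]{razavikia} showed that for $K\ge4$ this is the only continuous solution, up to offsets and a common invertible real-linear map. His theorem covers a large class of functions of two additive statistics. It is the reason that the finite-dimensional designs of~\cite{razavikia} are optimal among all continuous encoders.

The difficulty is that the encoders are only continuous. The original proof builds local coordinates, shows that the encoders are differentiable, and then compares their derivatives. In this paper, we work with chords in place of derivatives, so no regularity has to be established.

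\subsection{Contributions}
\begin{itemize}
\item \textbf{A short proof:} We prove the characterization of~\cite{razavikia}, restated as Theorem~\ref{thm:rigidity}, under its original hypotheses. No result of~\cite{razavikia} is used, and all three auxiliary lemmas are proved in full.
\item \textbf{Weaker assumptions:} The same argument applies to $n$ moments and to postprocessing that is not a sum of univariate functions (Theorem~\ref{thm:general}). In Theorem~\ref{thm:rigidity}, continuity can replace differentiability throughout (Proposition~\ref{prop:continuous}).
\item \textbf{Three transmitters:} The characterization is false for $K=3$, already for the variance (Proposition~\ref{prop:three}).
\end{itemize}

\subsection{Related Work}
The only earlier proof known to us is that of~\cite[Appendix~A]{razavikia}. It first solves an exponential functional equation to show that, on a dense open set, two values of $f$ locally determine the partial moment sums of three nodes. The inverse-function theorem and invariance of domain then lead to a Cauchy--Pexider equation on curves, of the kind studied by Charalambides~\cite{charalambides}. Mollification makes the encoders differentiable, and the implicit-function theorem gives a determinant identity from which their coefficients are read off. Our proof has none of these stages. Like the original, it has a topological input, which here is Brouwer's fixed-point theorem in place of invariance of domain.

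Two of our lemmas are known. Lemma~\ref{lem:paths} is the case of paths in a theorem of Banakh, Jab\l o\'nska, and Jab\l o\'nski on sums of continua~\cite[Theorem~4]{banakh}. We follow their idea of covering space by lattice translates of the sum; for paths, a fixed point replaces their appeal to dimension theory. Lemma~\ref{lem:select} is a consequence of Rado's theorem on independent transversals~\cite{rado}. We prove it by the standard device of choosing generic vectors, in the spirit of Edmonds~\cite{edmonds}. What is new here is the reduction of encoder rigidity to these two facts through the joint paths of statistics and symbols.

\subsection{Paper Organization}
Section~\ref{sec:model} recalls the model. Section~\ref{sec:char} states the results and explains the argument, and Section~\ref{sec:conclusions} concludes. Appendix~\ref{app:main} contains the entire proof of Theorem~\ref{thm:rigidity}. Appendix~\ref{app:scope} treats the extensions and the counterexample.

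\subsection{Notation}
We set $\I=[-1,1]$, identify $\C$ with $\R^2$, and write $|\cdot|$ for the Euclidean norm. Real vectors are bold, and a superscript $\circ$ denotes the interior of an interval. The sum of two sets is $A+B=\{\bs a+\bs b:\bs a\in A,\ \bs b\in B\}$.

\section{System Model}\label{sec:model}
We use the noiseless part of the model in~\cite{razavikia}. Node $k\in\{1,\ldots,K\}$ has an input $s_k\in\I$ and a continuous encoder $\enc_k:\I\to\C$. The received aggregate is $r_\enc(\bs s)=\sum_k\enc_k(s_k)$.

\subsection{Desired Functions}
Each node has a continuous preprocessing map $\bs\phi_k=(\phi_{1,k},\phi_{2,k}):\I\to\R^2$. The moment vector and the desired function are
$$
\bs m(\bs s)=\frac1K\sum_{k=1}^K\bs\phi_k(s_k),
\qquad
f(\bs m)=\psi_1(m_1)+\psi_2(m_2).
$$
The postprocessing function $\psi_j$ is defined on the compact interval $\J_j$ of attainable values of $m_j$.

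\subsection{Identifiability}
The encoders permit \emph{identifiable computation} when
\begin{equation}
r_\enc(\bs s)=r_\enc(\bs s')\ \Longrightarrow\ f(\bs m(\bs s))=f(\bs m(\bs s'))
\qquad(\bs s,\bs s'\in\I^K).
\label{eq:ident}
\end{equation}
Equivalently, some decoder, not assumed to have any regularity, recovers the function value from the aggregate.

\section{Encoder Characterization}\label{sec:char}

\subsection{Rigidity}

\begin{theorem}[Razavikia~{\cite[Theorem~1]{razavikia}}]\label{thm:rigidity}
Let $K\ge4$, and assume the following.
\begin{enumerate}
\item[(i)] For each $k$, the functions $1,\phi_{1,k},\phi_{2,k}$ are linearly independent and belong to $C(\I)\cap C^1(\I^\circ)$.
\item[(ii)] Each $\psi_j$ belongs to $C(\J_j)\cap C^1(\J_j^\circ)$ and is affine either on all of $\J_j$ or on no nonempty open subinterval.
\item[(iii)] Neither $\psi_1$ nor $\psi_2$ is constant, and they are not both affine.
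\end{enumerate}
Then continuous encoders satisfy \eqref{eq:ident} if and only if
\begin{equation}
\enc_k(s)=c_k+u\phi_{1,k}(s)+v\phi_{2,k}(s)\qquad(s\in\I,\ k=1,\ldots,K)
\label{eq:affine}
\end{equation}
for some $c_1,\ldots,c_K\in\C$ and some $u,v\in\C$ that are linearly independent over $\R$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The proof uses a single property of $f$. Call $\bs h$ a \emph{period of $f$ on $B$} if $f(\bs m+\bs h)$ and $f(\bs m)$ are defined and equal for every $\bs m\in B$. We say that $f$ has \emph{no small periods} if, for every nonempty open set $B$ in its domain, the nonzero periods of $f$ on $B$ are bounded away from zero. One difference quotient derives this property from (ii) and (iii).

To see how it is used, regard a moment vector and its received aggregate as one point of $\R^2\times\R^2$. The attainable points form a sum of $K$ paths. Since there are at least as many paths as dimensions, some of the paths have a sum that contains a ball in the subspace $W$ they span. A direction in $W$ that changed the moments but not the aggregate would give $f$ small periods. This makes $W$ the graph of an invertible matrix. If any other node moved transversally to $W$, the selected nodes could cancel the change in the aggregate by moving within the ball. The moments would still change, and $f$ would again have small periods. Thus every path is parallel to $W$, which is \eqref{eq:affine}.

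\subsection{Scope of the Characterization}
This argument depends neither on the number of moments nor on the additive form of $f$.

\begin{theorem}\label{thm:general}
Let $n\ge1$ and $K\ge2n$. For each $k$, let $\bs\phi_k:\I\to\R^n$ be continuous, with image in no affine hyperplane. Let $f:\bs m(\I^K)\to\R$ have no small periods. Then continuous encoders $\enc_k:\I\to\R^n$ satisfy \eqref{eq:ident} if and only if $\enc_k=\bs c_k+\mathsf U\bs\phi_k$ for all $k$, with $\bs c_k\in\R^n$ and one invertible matrix $\mathsf U\in\R^{n\times n}$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:general}.
\end{proof}

\begin{proposition}\label{prop:continuous}
Theorem~\ref{thm:rigidity} remains true when the $C^1$ requirements are deleted from (i) and (ii).
\end{proposition}
\begin{proof}
See Appendix~\ref{app:continuous}.
\end{proof}

Whether \eqref{eq:affine} is necessary for $K=3$ is posed as an open question in~\cite{razavikia}. The answer is negative, so the dimension count above gives the exact threshold for two moments.

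\begin{proposition}\label{prop:three}
Let $K=3$, $\bs\phi_k(s)=(s,s^2)$, and $f(\bs m)=m_2-m_1^2$, so that (i)--(iii) hold. With $\omega=e^{2\pi i/3}$, the encoders $\enc_k(s)=\omega^ks$ satisfy \eqref{eq:ident} but are not of the form \eqref{eq:affine}.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:three}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}
Encoder rigidity follows once a sum of joint paths contains a ball in its own span and the desired function has no small periods. This also explains the number four: it is the number of moments plus the real dimension of the channel. For $n$ moments and $n$ real channel dimensions, $2n$ transmitters suffice. We have not determined whether this number is the smallest possible for $n\ge3$.

\appendices

\section{Encoding Proofs}\label{app:main}

\subsection{Three Lemmas}

\begin{lemma}\label{lem:periods}
Under (ii) and (iii), $f$ has no small periods.
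\end{lemma}
\begin{proof}
Otherwise there are nonzero periods $\bs h_\ell\to\bs0$ on some nonempty open rectangle $B$. Along a subsequence, $\bs h_\ell/|\bs h_\ell|$ tends to a unit vector $\bs a$. Dividing $f(\bs m+\bs h_\ell)-f(\bs m)=0$ by $|\bs h_\ell|$ and taking the limit gives
$$
a_1\psi_1'(m_1)+a_2\psi_2'(m_2)=0\qquad(\bs m\in B).
$$
If one coordinate of $\bs a$ is zero, then one $\psi_j$ is constant on an interval. If neither is zero, then both $\psi_j$ are affine on intervals, because $m_1$ and $m_2$ vary independently. By (ii), either conclusion extends to the whole domain, contradicting (iii).
\end{proof}

\begin{lemma}[cf.~\cite{rado}]\label{lem:select}
Let each of the sets $C_1,\ldots,C_N\subseteq\R^N$ contain a nonzero vector. Then there are a nonempty index set $S$ and vectors $\bs v_k\in C_k$, $k\in S$, that form a basis of $\spn\bigcup_{k\in S}C_k$.
\end{lemma}
\begin{proof}
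Put $V_k=\spn C_k$. Call an index set $T$ \emph{free} if there are linearly independent vectors $\bs x_k\in V_k$, $k\in T$. Since minors are multilinear in the columns, such vectors can then be found in the sets $C_k$. If $\{1,\ldots,N\}$ is free, take it as $S$.

Otherwise let $T$ be a minimal set that is not free; it has at least two elements. For each $k\in T$, the Gram determinant of $(\bs x_j)_{j\in T\setminus\{k\}}$ is a nonzero polynomial on $\prod_{j\in T}V_j$. Choose a point $(\bs x_j)_{j\in T}$ at which none of these polynomials vanishes. Its vectors are dependent, so deleting any one $\bs x_k$ leaves a basis of their span $W$. No vector of $V_k$ is independent of this basis, as $T$ is not free. Hence $V_k\subseteq W$ for all $k\in T$. Any $S\subset T$ with $|S|=|T|-1=\dim W$ is free and therefore has the required property.
\end{proof}

\begin{lemma}[cf.~\cite{banakh}]\label{lem:paths}
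Let $\Gamma_1,\ldots,\Gamma_d$ be continuous maps from $\I$ to a $d$-dimensional real vector space $W$, with $\Gamma_k(0)=\bs0$. If some values $\bs v_k=\Gamma_k(a_k)$ form a basis of $W$, then $A=\Gamma_1(\I)+\cdots+\Gamma_d(\I)$ has nonempty interior in $W$.
\end{lemma}
\begin{proof}
Use the basis to identify $W$ with $\R^d$. Repeating the arc from $\bs0$ to $\bs v_k$ gives the continuous path
$$
\bs g_k(t)=\lfloor t\rfloor\bs v_k+\Gamma_k\bigl((t-\lfloor t\rfloor)a_k\bigr),\qquad t\in\R.
$$
Each $\bs g_k(t)-t\bs v_k$ is periodic, so $\sum_k\bs g_k(t_k)=\bs t+\bs b(\bs t)$, where $\bs b$ is continuous and bounded, say by $M$. For any $\bs y\in\R^d$, the map $\bs t\mapsto\bs y-\bs b(\bs t)$ sends the closed ball of radius $M$ about $\bs y$ into itself. Brouwer's theorem provides a fixed point, at which $\bs y=\sum_k\bs g_k(t_k)\in A+\mathbb Z^d$. Thus countably many translates of the compact set $A$ cover $\R^d$. By Baire's theorem, $A$ has an interior point.
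\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigidity}}\label{app:proof}
If \eqref{eq:affine} holds, then $r_\enc=\sum_kc_k+K(um_1+vm_2)$ determines $\bs m$, which gives \eqref{eq:ident}.

Conversely, assume \eqref{eq:ident}. Define the joint paths and their sum by
$$
\Gamma_k(s)=\Bigl(\tfrac1K\bigl[\bs\phi_k(s)-\bs\phi_k(0)\bigr],\ \enc_k(s)-\enc_k(0)\Bigr)\in\R^2\times\R^2,
\qquad
Z=\sum_{k=1}^K\Gamma_k(\I).
$$
Since $\Gamma_k(0)=\bs0$, the sum over any subset of the nodes is contained in $Z$. Put $\mu(\bs p,\bs r)=\bs m(\bs0)+\bs p$. The point $\bs x=\sum_k\Gamma_k(s_k)$ has $\mu(\bs x)=\bs m(\bs s)$, and its second component is $r_\enc(\bs s)-r_\enc(\bs0)$. Hence \eqref{eq:ident} says that
\begin{equation}
\bs x\in Z\ \text{ and }\ \bs x+(\bs h,\bs0)\in Z
\quad\Longrightarrow\quad
f(\mu(\bs x)+\bs h)=f(\mu(\bs x)).
\label{eq:collision}
\end{equation}

\emph{Step 1: Some nodes fill a ball in the subspace they span.}
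By (i), the first components of the vectors in each $\Gamma_k(\I)$ span $\R^2$. As $K\ge4$, we may apply Lemma~\ref{lem:select} to $\Gamma_1(\I),\ldots,\Gamma_4(\I)\subset\R^4$. Relabel the selected nodes as $1,\ldots,d$, and let $W$ be the span of their paths. By Lemma~\ref{lem:paths}, $A=\Gamma_1(\I)+\cdots+\Gamma_d(\I)$ contains an open ball of $W$, of radius $2\rho$, say. Let $O$ be the concentric open ball of radius $\rho$. Then
\begin{equation}
\bs x+\bs w\in A\qquad(\bs x\in O,\ \bs w\in W,\ |\bs w|<\rho).
\label{eq:ball}
\end{equation}
The first projection maps $W$ onto $\R^2$, so $\mu$ maps every translate of $O$ onto an open subset of $\R^2$.

\emph{Step 2: This subspace is the graph of an invertible matrix.}
Suppose $(\bs h,\bs0)\in W$. By \eqref{eq:ball} and \eqref{eq:collision}, $t\bs h$ is a period of $f$ on $\mu(O)$ for all small $t$. Lemma~\ref{lem:periods} gives $\bs h=\bs0$. Thus $W$ meets $\R^2\times\{\bs0\}$ only at the origin, and $\dim W\le2$. Since $W$ projects onto the first factor, we have
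$$
W=\{(\bs p,\mathsf L\bs p):\bs p\in\R^2\}
$$
for a matrix $\mathsf L$ with trivial kernel.

\emph{Step 3: Every other path lies in the same subspace.}
Fix $k>d$. As $\R^4=W\oplus(\R^2\times\{\bs0\})$, we can write
$$
\Gamma_k(s)=\bs w(s)+(\bs\delta(s),\bs0),\qquad \bs w(s)\in W,
$$
with $\bs w,\bs\delta$ continuous and $\bs\delta(0)=\bs0$. Fix $s_0\in\I$, and let $s\in\I$ be so close to $s_0$ that $|\bs w(s_0)-\bs w(s)|<\rho$. For every $\bs x\in O$, \eqref{eq:ball} places both
$$
\bs x+\Gamma_k(s_0)
\qquad\text{and}\qquad
\bigl[\bs x+\bs w(s_0)-\bs w(s)\bigr]+\Gamma_k(s)
$$
in $A+\Gamma_k(\I)\subseteq Z$. The second point minus the first is $(\bs\delta(s)-\bs\delta(s_0),\bs0)$. By \eqref{eq:collision}, $\bs\delta(s)-\bs\delta(s_0)$ is a period of $f$ on the open set $\mu(O+\Gamma_k(s_0))$, which does not depend on $s$. This period tends to zero as $s\to s_0$, so by Lemma~\ref{lem:periods} it vanishes for $s$ near $s_0$. Hence $\bs\delta$ is locally constant on $\I$, and so it is identically zero.

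All $K$ paths therefore lie in $W$, that is,
$$
\enc_k(s)=\enc_k(0)+\tfrac1K\mathsf L\bigl[\bs\phi_k(s)-\bs\phi_k(0)\bigr].
$$
This is \eqref{eq:affine}, with $u,v$ the columns of the invertible matrix $\mathsf L/K$.\hfill$\square$

\section{Proofs of the Extensions and the Counterexample}\label{app:scope}

\subsection{Proof of Theorem~\ref{thm:general}}\label{app:general}
If $\mathsf U$ is invertible, the aggregate $\sum_k\bs c_k+K\mathsf U\bs m$ determines $\bs m$. For the converse, repeat Appendix~\ref{app:proof} with $\R^n$ in place of $\R^2$ and $2n$ in place of $4$, and put $\mathsf U=\mathsf L/K$. Besides continuity of the paths, that argument uses only two facts about the data: the vectors $\bs\phi_k(s)-\bs\phi_k(0)$ span the moment space for each $k$, and $f$ has no small periods. Both are now hypotheses.\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:continuous}}\label{app:continuous}
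Derivatives were used only in Lemma~\ref{lem:periods}, so we reprove that lemma for continuous $\psi_j$. Take $B=B_1\times B_2$, $\bs h_\ell$, and $\bs a$ as in its proof. Suppose that $\bs m,\bs m+t\bs a\in B$ with $t>0$, and put $q_\ell=\lfloor t/|\bs h_\ell|\rfloor$. Then $q_\ell\bs h_\ell\to t\bs a$. For large $\ell$, convexity places all the points $\bs m+q\bs h_\ell$, $0\le q\le q_\ell$, in $B$, so $f(\bs m+q_\ell\bs h_\ell)=f(\bs m)$. In the limit,
\begin{equation}
\psi_1(m_1+ta_1)-\psi_1(m_1)=\psi_2(m_2)-\psi_2(m_2+ta_2).
\label{eq:increments}
\end{equation}
If one coordinate of $\bs a$ is zero, then one $\psi_j$ is constant on $B_j$. Otherwise fix $m_2\in B_2$, and compare \eqref{eq:increments} at $m_1$ and at $m_1+ta_1$. All second differences of $\psi_1$ on $B_1$ with sufficiently small step vanish. So $\psi_1$ is affine on every sufficiently fine arithmetic progression in $B_1$, and by continuity on $B_1$. Symmetrically, $\psi_2$ is affine on $B_2$. As before, both cases contradict (ii) and (iii).\hfill$\square$

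\subsection{Proof of Proposition~\ref{prop:three}}\label{app:three}
Since $\omega+\overline\omega=-1$, we have the classical identity
$$
\bigl|\omega s_1+\omega^2s_2+s_3\bigr|^2
=\sum_ks_k^2-\sum_{j<k}s_js_k
=\tfrac92\,(m_2-m_1^2).
$$
Thus $f=\frac29|r_\enc|^2$, and \eqref{eq:ident} holds. Comparing coefficients of $s$ in \eqref{eq:affine} would give $u=\omega^k$ for each of $k=1,2,3$, which is impossible.\hfill$\square$

\end{document}
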